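# The Askey–Wilson spin chain: a five-parameter extension of the Frahm–Inozemtsev spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an anisotropic long-range spin chain whose sites are the zeros of an Askey–Wilson polynomial. We compute its spectrum, with multiplicities, in every representation of the Hecke algebra of type B, and the joint spectrum of a commuting hierarchy containing it. The partition function of the Frahm–Inozemtsev chain found by Barba, Finkel, González-López and Rodríguez is a limiting case. The same limit solves the Frahm–Inozemtsev chain in a site-dependent magnetic field and gives its conserved charges. Another limit solves the hyperbolic $BC_N$ chain.

## 1. Known results and new results

Let $\beta>2(N-1)$, and let $x_1,\dots,x_N$ be the zeros of the Laguerre polynomial $L_N^{\beta-2N+1}$. The Frahm–Inozemtsev (FI) chain is
$$H_{\rm FI}=\sum_{i\ne j}\frac{x_ix_j}{(x_i-x_j)^2}\,(1-P_{ij}),$$
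where $P_{ij}$ is plus or minus the exchange of two spins in $(\mathbb C^m)^{\otimes N}$. Its spectrum was conjectured for $m=2$ in [2]. The main result of [1], derived by the freezing trick, is its partition function for all $m$. The energies are $\sum_{j\in D}\mathcal F(j)$, where $D$ runs over Haldane's motifs and
$$\mathcal F(j)=j(\beta-2N+j+1).$$

The best related results I know are the following.

* **Isotropic chains.** The FI chain has been solved in a uniform magnetic field [3]. Spectra are known for the open Haldane–Shastry chains on Jacobi zeros [4, 5] and their supersymmetric versions [6]. The spectrum of the hyperbolic $BC_N$ chain of [7] is listed as unknown in [1].
* **Anisotropic chains with a motif spectrum.** The $q$-deformed Haldane–Shastry chain was solved by Uglov [8] and by Lamers, Pasquier and Serban [9]. It has one parameter and equally spaced sites.
* **Other chains.** Commuting Hamiltonians, without a closed formula for the spectrum, are known for elliptic chains [10, 11, 12]. Anisotropic open chains of a different, two-body form were constructed in [13], where their integrability is left unproved.

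To my knowledge, the following results are new.

1. An explicit chain with five parameters $t,a,b,c,d$ has a motif spectrum with dispersion
$$\varepsilon_j=[j]_t\,(1-abcd\,t^{2N-j-1}),\qquad [j]_t=1+t+\dots+t^{j-1}.\tag{1}$$
It may carry a reflection matrix at the boundary, and it is self-adjoint in the orthogonality range of the Askey–Wilson polynomials (Theorem 1 and Proposition 2).
2. It belongs to a commuting hierarchy with explicit joint spectrum (Theorem 3).
3. The FI chain remains solvable in a field of strength $x_i$ at site $i$. It has conserved charges whose explicit eigenvalues determine the motif (Theorem 4). At zero field this contains the formula of [1].
4. The hyperbolic $BC_N$ chain has a motif spectrum (Theorem 5).

The proofs do not use the strong-coupling asymptotics of a Schrödinger operator. They build on triangularity on polynomials [14], on first-order expansion of Cherednik operators at an equilibrium [8, 9, 10], and on the descent decompositions of Solomon [15] and Garsia–Stanton [16].

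## 2. Statements

### The spin space

Let $N\ge2$, and let $t,a,b,c,d$ be nonzero complex numbers with
$$[k]_t\ne0\quad(1\le k\le N),\qquad ab\ne t^k\quad(|k|<N).\tag{S}$$
Put $t_1=\dots=t_{N-1}=t$ and $t_N=-ab$.

Let $W$ be the group of signed permutations, acting on $z=(z_1,\dots,z_N)$. Its generator $s_j$ exchanges $z_j$ and $z_{j+1}$ for $j<N$, and $s_N$ inverts $z_N$. The Hecke algebra $\mathcal H$ has generators $T_1,\dots,T_N$, the braid relations of $W$, and the relations $(T_j-t_j)(T_j+1)=0$. Under (S) it is semisimple [17]. We write $T_w$ and $t_w$ for products along a reduced word, and
$$e_j=t_j-T_j,\qquad \bar T_j=t_jT_j^{-1}=T_j+1-t_j.$$

Let $V$ be a finite-dimensional $\mathcal H$-module. For $D\subseteq\{1,\dots,N\}$ put
$$V_D=\{v\in V:T_jv=t_jv\text{ for all }j\notin D\},\qquad n_V(D)=\sum_{D'\subseteq D}(-1)^{|D\setminus D'|}\dim V_{D'}.$$

The basic example is the XXZ-type action on $(\mathbb C^m)^{\otimes N}$. Here $T_N=t_N$, and for $j<N$ the generator $T_j$ acts on sites $j,j+1$ by
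$$|pp\rangle\mapsto t|pp\rangle,\qquad |pp'\rangle\mapsto\sqrt t\,|p'p\rangle,\qquad |p'p\rangle\mapsto\sqrt t\,|pp'\rangle+(t-1)|p'p\rangle\qquad(p<p').$$
Then $\dim V_D$ counts the words in $\{1,\dots,m\}^N$ whose descents lie in $D$. So $n_V(D)$ counts the words with descent set exactly $D$, which is the usual motif multiplicity. For a Specht module of type A, again with $T_N=t_N$, Young's rule shows that $n_V(D)$ counts the standard tableaux of that shape with descent set $D$.

### The Hamiltonian

Define
$$f(u)=\frac{1-tu}{1-u},\qquad g(u)=\frac{(1-au)(1-bu)}{1-u^2},\qquad \gamma(u)=\frac{(1-cu)(1-du)}{1-u^2},$$
$$\check R_j(u)=1-\frac{e_j}{f(u)}\quad(j<N),\qquad K(u)=1-\frac{e_N}{g(u)}.$$
These are the standard Baxterized generators. They satisfy $\check R_j(u)\check R_j(1/u)=K(u)K(1/u)=1$, the Yang–Baxter equation and the reflection equation (see [18]). A dot will denote $u\,d/du$.

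The indices $k,l$ run over $\pm1,\dots,\pm N$. Put $z_{-i}=1/z_i$ and $\theta_{\pm i}=\pm z_i\,\partial/\partial z_i$. Set
$$C_k=g(z_k)\prod_{l\ne\pm k}f(z_kz_l),\qquad A_k=\gamma(z_k)C_k,$$
and, for $1\le i\le N$,
$$R_i=\check R_1(z_1/z_i)\cdots\check R_{i-1}(z_{i-1}/z_i),$$
$$R_{-i}=\big[\check R_1(z_1z_i)\cdots\check R_{i-1}(z_{i-1}z_i)\big]\big[\check R_i(z_{i+1}z_i)\cdots\check R_{N-1}(z_Nz_i)\big]K(z_i)\big[\check R_{N-1}(z_i/z_N)\cdots\check R_i(z_i/z_{i+1})\big].$$
Thus $R_i$ carries spin $i$ directly to the left end, and $R_{-i}$ carries it there after a reflection at the right end. The Hamiltonian is
$$H(z)=-\sum_k\Big[A_k\,R_k^{-1}(\theta_kR_k)+\tfrac12\dot\gamma(z_k)\,C_k\,(1-R_k^{-1}R_{-k})\Big].\tag{2}$$

The derivative can be written out, because every argument in $R_k$ is proportional to $1/z_k$. For each factorization $R_k=X'\check R_j(u)X$ of the product above, $-R_k^{-1}\theta_kR_k$ contains the term
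$$\frac{1-t}{(1-tu)(1-t/u)}\;X^{-1}e_jX.\tag{3}$$
The factor $K(u)$ contributes in the same way, with coefficient $-\dot g(u)/(g(u)g(1/u))$.

Call $\zeta\in(\mathbb C^\times)^N$ **regular** if $\zeta_k\notin\{1,-1,a,b\}$ for all $k$, and $\zeta_k\zeta_l\notin\{1,t\}$ whenever $l\ne\pm k$. An **equilibrium** is a regular point with $A_i(\zeta)=A_{-i}(\zeta)$ for all $i$.

**Theorem 1.** At every equilibrium $\zeta$, and on every finite-dimensional $\mathcal H$-module $V$,
$$\det\big(E-H(\zeta)\big)=\prod_{D\subseteq\{1,\dots,N\}}\Big(E-\sum_{j\in D}\varepsilon_j\Big)^{n_V(D)}.$$
Equivalently,
$$\operatorname{tr}e^{-\tau H(\zeta)}=\sum_D\dim V_D\prod_{j\in D}e^{-\tau\varepsilon_j}\prod_{j\notin D}(1-e^{-\tau\varepsilon_j}).\tag{4}$$

**Proposition 2.** Let $0<t<1$ and $|a|,|b|,|c|,|d|<1$. Suppose each of the pairs $a,b$ and $c,d$ is real or complex conjugate. Let $\cos\varphi_i$, with $0<\varphi_i<\pi$, be the zeros of the Askey–Wilson polynomial $p_N(\,\cdot\,;a,b,c,d\,|\,t)$. Then $\zeta_i=e^{\mathrm i\varphi_i}$ is an equilibrium. If the $T_j$ are self-adjoint on $V$, as in the basic example, then $H(\zeta)$ is self-adjoint and nonnegative.

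Put $y_i=\sqrt{abcd}\;t^{N-i}$. In Section 6 we attach an explicit $\mathcal H$-valued rational function $H_G(z)$ to each $W$-invariant Laurent polynomial $G$.

**Theorem 3.** Let $\zeta$ be an equilibrium, and suppose all $\varepsilon_j\ne0$. The operators $H_G(\zeta)$ commute, and $H(\zeta)$ is one of them. Their joint eigenvalues are
$$\sum_{j\in D}\sum_{i\le j}(\theta_iG)(y),$$
where each $D$ occurs $n_V(D)$ times.

### Isotropic consequences

In the next two theorems $V$ is any finite-dimensional representation of $W$, and $n_V$ is defined with all $t_j=1$. We write $P_{ij}$ for the transpositions and $S_i$ for the sign changes.

**Theorem 4.** Let $\beta$ and $x_i$ be as in Section 1. There are commuting operators $Q_1,Q_2,\dots$ on $V$, with
$$Q_1=H_{\rm FI}+\tfrac12\sum_ix_i(1-S_i),$$
such that $Q_r$ is a linear combination of products of at most $2r-1$ reflections. Their joint eigenvalues are
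$$\sum_{j\in D}\sum_{i\le j}(\beta-2N+2i)^{2r-1},$$
where each $D$ occurs $n_V(D)$ times. In particular, $Q_1$ has energies $\sum_{j\in D}\mathcal F(j)$. The eigenvalues of $Q_1,\dots,Q_N$ determine $D$.

For example, take $V=(\mathbb C^m)^{\otimes N}$ and $S_i=1-2\Pi_i$, where $\Pi$ is a projector of rank $p$ on $\mathbb C^m$. Counting symmetric tensors shows that the ferromagnetic chain $H_{\rm FI}+\sum_ix_i\Pi_i$ has one energy
$$\sum_{j<N}\mathcal F(j)\,\mathbf 1[\sigma_j>\sigma_{j+1}]+\mathcal F(N)\,\mathbf 1[\sigma_N>m-p]$$
for each word $\sigma\in\{1,\dots,m\}^N$. For the antiferromagnetic chain, replace $\sigma_j>\sigma_{j+1}$ by $\sigma_j\ge\sigma_{j+1}$. The case $p=0$ is the result of [1].

**Theorem 5.** Let $\beta>0$ and $\beta+\beta'<-2(N-1)$. Let $\xi$ be the unique maximum, in the chamber $\xi_1>\dots>\xi_N>0$, of
$$U(\xi)=\sum_{i<j}\log\big(\sinh(\xi_i-\xi_j)\sinh(\xi_i+\xi_j)\big)+\sum_i(\beta\log\sinh\xi_i+\beta'\log\cosh\xi_i).$$
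Then
$$H_{BC}=\sum_{i\ne j}\Big[\frac{1-P_{ij}}{\sinh^2(\xi_i-\xi_j)}+\frac{1-S_iS_jP_{ij}}{\sinh^2(\xi_i+\xi_j)}\Big]+\sum_i\Big[\frac{\beta}{\sinh^2\xi_i}-\frac{\beta'}{\cosh^2\xi_i}\Big](1-S_i)$$
has energies $\sum_{j\in D}4j(j+1-2N-\beta-\beta')$, where each $D$ occurs $n_V(D)$ times.

To prove Theorem 1, we lift $H(\zeta)$ to a first-order differential operator on a space of $V$-valued polynomials. That operator is triangular. We then determine which of its eigenvalues survive evaluation at $\zeta$.

## 3. Symmetric vector-valued polynomials

For $J\subseteq\{1,\dots,N\}$, let $W_J$ be the corresponding parabolic subgroup, and put
$$\chi_J=\sum_{w\in W_J}T_w,\qquad \pi_J=\sum_{w\in W_J}t_w.$$
The number $\pi_J$ is a product of factors $[k]_t$ with $k\le N$ and $1-ab\,t^k$ with $0\le k<N$. It is therefore nonzero. If $J$ is the complement of $D$, then $\chi_J/\pi_J$ projects $V$ onto $V_D$.

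**Lemma 6.** $n_V(D)=\dim\big(V_D/\sum_{j\in D}V_{D\setminus j}\big)$.

*Proof.* Call the right side $b_V(D)$. By Möbius inversion we must show
$$\dim V_D=\sum_{D'\subseteq D}b_V(D').$$
In each $V_D$ choose a complement to $\sum_{j\in D}V_{D\setminus j}$. By induction, the complements with $D'\subseteq D$ span $V_D$. This gives the inequality $\le$. Both sides are additive in $V$, and every simple module is a summand of the regular module. So it suffices to prove equality for $V=\mathcal H$.

Let $J(w)$ be the left descent set of $w$. Write $w=w_{J(w)}w'$, where $w_{J(w)}$ is the longest element of $W_{J(w)}$ and lengths add. The element $B_w=\chi_{J(w)}T_{w'}$ equals $T_w$ plus shorter terms, so the $B_w$ form a basis of $\mathcal H$.

Let $J$ be the complement of $D$. The $B_w$ with $J(w)\supseteq J$ lie in $V_D=\chi_J\mathcal H$. Their number is $|W|/|W_J|=\dim V_D$, so they form a basis of $V_D$. Hence $b_V(D)=\#\{w:J(w)=J\}$, and equality follows. ∎

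Let $\mathcal P=\mathbb C[z_1^{\pm1},\dots,z_N^{\pm1}]$. Put $f_j=f(z_j/z_{j+1})$ for $j<N$, and $f_N=g(z_N)$. The operators
$$\hat T_j=t_j+f_j\,(s_j-1)$$
preserve $\mathcal P$ and satisfy the relations of $\mathcal H$. This is part of Noumi's representation [19, Theorem 3.2]. On $\mathcal P\otimes V$ they commute with all the $T_i$.

Call $\Psi\in\mathcal P\otimes V$ **symmetric** if $\hat T_j\Psi=T_j\Psi$ for all $j$, and **almost symmetric** if this holds for $j\ge2$. Let $M$ be the space of symmetric elements. It is a module over $\mathcal P^W$.

The condition for the index $j$ says $\Psi(s_jz)=(1-e_j/f_j)\Psi(z)$. By the unitarity, Yang–Baxter and reflection equations, these matrices extend to a family $\rho_w(z)$ with
$$\rho_{ww'}(z)=\rho_w(w'z)\rho_{w'}(z).$$
Every $\Psi\in M$ satisfies $\Psi(wz)=\rho_w(z)\Psi(z)$.

Let $z^{(k)}$ be the point with first coordinate $z_k$, followed by the $z_j$ with $j\ne|k|$ in their original order. Applying the exchange relations one at a time gives
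$$\Psi(z^{(k)})=R_k(z)\Psi(z)\qquad(\Psi\in M).\tag{5}$$

**Lemma 7.** Let $\zeta$ be regular. Evaluation at $\zeta$ maps $M$ onto $V$. The $2N$ values $\Phi(\zeta^{(k)})$ of an almost symmetric $\Phi$ can be prescribed arbitrarily.

*Proof.* The stabilizer of $\zeta$ in $W$ is trivial. Given $v\in V$, choose $\Phi_0\in\mathcal P\otimes V$ equal to $v$ at $\zeta$ and to $0$ on the rest of the orbit. The rational function $\sum_w\rho_w(z)^{-1}\Phi_0(wz)$ satisfies the exchange relations and equals $v$ at $\zeta$. Its denominators are cleared by a power of
$$\prod_k(1-az_k)(1-bz_k)\prod_{k,\;l\ne\pm k}(1-tz_kz_l),$$
which is invariant and nonzero at $\zeta$.

For the second claim, average in the same way over $\langle s_2,\dots,s_N\rangle$. The points $\zeta^{(k)}$ lie in distinct orbits of this subgroup. ∎

Order exponents in $\mathbb Z^N$ lexicographically. The largest element $\mu^+$ of an orbit $W\mu$ is a partition. Only finitely many partitions precede a given one. For a partition $\lambda$, put $\lambda_{N+1}=0$ and
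$$D(\lambda)=\{j:\lambda_j>\lambda_{j+1}\}.$$
Let $\mathcal P_{\le\lambda}$ be the span of the $z^\mu$ with $\mu^+\le\lambda$. Let $M_{\le\lambda}$ consist of the elements of $M$ all of whose exponents are $\le\lambda$. Define $\mathcal P_{<\lambda}$ and $M_{<\lambda}$ similarly.

We shall expand rational functions in the ring
$$\mathcal A=\mathbb C[[z_2/z_1,\dots,z_N/z_{N-1},1/z_N]].$$
Its nonconstant monomials have lexicographically negative exponents. The functions $f(z_kz_l)$, $g(z_k)$ and $\gamma(z_k)$ are units of $\mathcal A$, because $f,g,\gamma$ equal $1$ at $0$ and equal $t,-ab,-cd$ at infinity.

**Lemma 8.** The leading terms of nonzero elements of $M$ are exactly the terms $z^\lambda v$ with $\lambda$ a partition and $0\ne v\in V_{D(\lambda)}$. Moreover, $M_{\le\lambda}\subseteq\mathcal P_{\le\lambda}\otimes V$.

*Proof.* Let $\Psi\in M$ have leading term $z^\lambda v$. The constant term of $1-e_j/f_j$ in $\mathcal A$ is $T_j/t_j$. So $\Psi(s_jz)$ has leading term $z^\lambda T_jv/t_j$. It also contains the term $z^{s_j\lambda}v$. Therefore $s_j\lambda\le\lambda$, and $T_jv=t_jv$ when $s_j\lambda=\lambda$. This proves necessity.

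Conversely, take such $\lambda$ and $v$. Let $J$ be the complement of $D(\lambda)$, and let $W^J$ be the set of shortest representatives of $W/W_J$. Put
$$\Psi_{\lambda,v}=\pi_J^{-1}\sum_{w\in W}t_w^{-1}\hat T_wT_w(z^\lambda v)=\sum_{w\in W^J}t_w^{-1}(\hat T_wz^\lambda)\,T_wv.$$
For each $j$, the first sum has the left factor $1+t_j^{-1}\hat T_jT_j$. By the quadratic relations this factor is annihilated by $\hat T_j-T_j$. Hence $\Psi_{\lambda,v}\in M$.

Summing a geometric series shows that $\hat T_jz^\mu$ involves only exponents on the segment from $\mu$ to $s_j\mu$. If $s_j\mu<\mu$, it equals $z^{s_j\mu}$ plus terms from the interior of the segment. An interior exponent $\nu$ has $\nu^+<\mu^+$, since each $w\nu$ lies strictly between $w\mu$ and $ws_j\mu$.

Thus $\hat T_j$ preserves $\mathcal P_{<\lambda}$. Following a reduced word of $w\in W^J$, each step of which lowers the exponent, gives
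$$\hat T_wz^\lambda\equiv z^{w\lambda}\pmod{\mathcal P_{<\lambda}}.$$
So $\Psi_{\lambda,v}$ lies in $\mathcal P_{\le\lambda}\otimes V$ and has leading term $z^\lambda v$. By repeated subtraction of leading terms, the $\Psi_{\mu,v}$ with $\mu\le\lambda$ span $M_{\le\lambda}$. This proves the last claim. ∎

## 4. A first-order operator on $M$

For invertible $X_1,\dots,X_N$ satisfying the braid relations of $W$, and $1\le n\le N$, put
$$\alpha_n(X)=X_{n-1}\cdots X_1,\qquad \alpha_{-n}(X)=(X_n\cdots X_{N-1}X_NX_{N-1}\cdots X_n)\,\alpha_n(X).$$
Define the following variant of the relative norm for Hecke algebras:
$$\mathcal N=\sum_k\alpha_k(\hat T)\,\alpha_{-k}(\bar T).$$

**Lemma 9.** If $\Phi$ is almost symmetric, then $\mathcal N\Phi\in M$, and
$$(\mathcal N\Phi)(z)=\sum_kC_k(z)\,R_k(z)^{-1}\,\Phi(z^{(-k)}).\tag{6}$$

*Proof.* Fix $j$. We show that $\hat T_j-T_j$ annihilates $\mathcal N\Phi$.

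For $j<N$ we have $\alpha_{j+1}=X_j\alpha_j$ and $\alpha_{-j}=X_j\alpha_{-j-1}$. So the two terms $k=j,j+1$ have a sum with left factor $\hat T_j+\bar T_j$, and so do the terms $k=-j,-j-1$. For $j=N$ the same holds for the terms $k=\pm N$, because $\alpha_{-N}=X_N\alpha_N$. These sums are annihilated, since
$$(\hat T_j-T_j)(\hat T_j+T_j+1-t_j)=0.$$

Every remaining term has $n=|k|\notin\{j,j+1\}$. Then $X_j$ commutes with $X_n\cdots X_N\cdots X_n$, and the braid relations give
$$X_j\alpha_{\pm n}=\alpha_{\pm n}X_{j'},\qquad j'=\begin{cases}j+1,&j\le n-2,\\ j,&j\ge n+1.\end{cases}$$
In both cases $j'\ge2$ and $t_{j'}=t_j$. So $\hat T_j-T_j$ passes through the term and becomes $\hat T_{j'}-T_{j'}$, which annihilates $\Phi$. Hence $\mathcal N\Phi\in M$.

Now expand each $\hat T_j=(t_j-f_j)+f_js_j$ and use almost symmetry. This gives
$$(\mathcal N\Phi)(z)=\sum_k\Gamma_k(z)\,\Phi(z^{(-k)}),$$
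with rational matrices $\Gamma_k$ independent of $\Phi$. They are unique by Lemma 7.

For the first coordinate to become $1/z_1$, the variable $z_1$ must travel to position $N$, be inverted, and return. This occurs only in the term $k=-1$ of $\mathcal N$, and only when $f_js_j$ is taken from every factor. Multiplying these coefficients gives $\Gamma_1=C_1$.

Finally, apply (5) to $\mathcal N\Phi$ and compare the coefficients of $\Phi(z^{(-k)})$. We get $R_k(z)\Gamma_k(z)=\Gamma_1(z^{(k)})=C_k(z)$. ∎

Introduce an auxiliary parameter $q=e^h$. Put $t_0=-cd$, let $s_0$ substitute $z_1\mapsto q/z_1$, and set
$$\hat T_0=t_0+\gamma(q^{1/2}/z_1)(s_0-1),\qquad \delta=\partial_h\hat T_0\big|_{h=0}.$$
For a Laurent polynomial $\Psi$, the difference $(s_0-1)\Psi$ is divisible by $1-q/z_1^2$. So $\hat T_0$ and $\delta$ preserve $\mathcal P$. They involve only $z_1$, so $\delta\Psi$ is almost symmetric for $\Psi\in M$. We may therefore define
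$$L=-\mathcal N\delta:\ M\to M.$$

**Lemma 10.** On $M$,
$$L=\sum_{i=1}^N(A_{-i}-A_i)\,\theta_i+H(z).\tag{7}$$
The operator $L$ preserves $M_{\le\lambda}$ and acts on $M_{\le\lambda}/M_{<\lambda}$ as the scalar
$$E(\lambda)=\sum_{j=1}^N(\lambda_j-\lambda_{j+1})\,\varepsilon_j.$$

*Proof.* Differentiating the definition of $\hat T_0$ gives
$$(\delta\Psi)(z^{(-1)})=\gamma(z_1)\,\theta_1\Psi(z)+\tfrac12\dot\gamma(z_1)\big(\Psi(z)-\Psi(z^{(-1)})\big).$$
Replace $z$ by $z^{(k)}$ and use (5):
$$(\delta\Psi)(z^{(-k)})=\gamma(z_k)\,\theta_k(R_k\Psi)+\tfrac12\dot\gamma(z_k)(R_k-R_{-k})\Psi.$$
Substitution in (6) proves (7).

The entries of $R_k^{\pm1}$ lie in $\mathcal A$. Both $\theta_kR_k$ and $\dot\gamma(z_k)$ have zero constant term, so $H(z)$ has zero constant term. The constant terms of $A_{-i}$ and $A_i$ are $t^{i-1}$ and $abcd\,t^{2N-i-1}$. Hence $L$ raises no exponent, and it multiplies the leading term $z^\lambda v$ by
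$$\sum_i\lambda_i\,(t^{i-1}-abcd\,t^{2N-i-1}).$$
This equals $E(\lambda)$, because $\sum_{i\le j}(t^{i-1}-abcd\,t^{2N-i-1})=\varepsilon_j$. ∎

## 5. The spectrum

**Proof of Theorem 1.** At an equilibrium, (7) gives
$$(L\Psi)(\zeta)=H(\zeta)\Psi(\zeta)\qquad(\Psi\in M).\tag{8}$$
Let $F_{\le\lambda}$ and $F_{<\lambda}$ be the images of $M_{\le\lambda}$ and $M_{<\lambda}$ under evaluation at $\zeta$. By Lemma 7 these subspaces exhaust $V$. By (8) and Lemma 10, $H(\zeta)$ preserves them and acts on $F_{\le\lambda}/F_{<\lambda}$ as $E(\lambda)$. It remains to find the dimensions of these quotients.

By Lemma 8 there is a well-defined surjection
$$V_{D(\lambda)}\longrightarrow F_{\le\lambda}/F_{<\lambda}.\tag{9}$$
It sends $v$ to the class of $\Psi(\zeta)$, where $\Psi$ is any element of $M_{\le\lambda}$ whose coefficient of $z^\lambda$ is $v$.

Let $\mathsf p_j$ be the $j$th elementary symmetric function of the $z_i+z_i^{-1}$. Its leading monomial is $z^{\omega_j}=z_1\cdots z_j$. Take $j\in D(\lambda)$ and $0\ne v\in V_{D(\lambda-\omega_j)}$. The element
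$$\big(\mathsf p_j-\mathsf p_j(\zeta)\big)\,\Psi_{\lambda-\omega_j,\,v}$$
belongs to $M$, has leading term $z^\lambda v$, and vanishes at $\zeta$. So (9) annihilates $V_{D(\lambda-\omega_j)}$.

If $\lambda_j-\lambda_{j+1}\ge2$ for some $j$, then $D(\lambda-\omega_j)=D(\lambda)$, and the quotient is zero. Otherwise $\lambda=\sum_{j\in D}\omega_j$ with $D=D(\lambda)$. Then $D(\lambda-\omega_j)=D\setminus j$, and Lemma 6 gives
$$\dim F_{\le\lambda}/F_{<\lambda}\le n_V(D).$$
Summed over $D$, both sides equal $\dim V$. Hence equality holds for every $D$. For this $\lambda$ we have $E(\lambda)=\sum_{j\in D}\varepsilon_j$, which proves the determinant formula. Formula (4) follows from the definition of $n_V$. ∎

**Proof of Proposition 2.** In the stated range the Askey–Wilson polynomials are orthogonal for a positive weight on $[-1,1]$ [20, §14.1]. Their zeros are therefore simple and lie in $(-1,1)$, and $\zeta$ is regular.

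The equilibrium equations for these zeros are known (see [21]), and we recall the derivation. The function $P(u)=\prod_j(u+u^{-1}-\zeta_j-\zeta_j^{-1})$ satisfies the difference equation [20, §14.1]
$$B(u)\big(P(tu)-P(u)\big)+B(1/u)\big(P(t/u)-P(u)\big)=\text{const}\cdot P(u),$$
where $B(u)=g(u)\gamma(u)(1-u^2)/(1-tu^2)$. Factoring $P(t\zeta_k)$ gives
$$B(\zeta_k)P(t\zeta_k)=t^{-N}(1-t)\,A_k(\zeta)\,(\zeta_k^{-1}-\zeta_k)\prod_{j\ne|k|}(\zeta_k+\zeta_k^{-1}-\zeta_j-\zeta_j^{-1}).$$
The factor multiplying $A_k(\zeta)$ is nonzero and changes sign under $k\mapsto-k$. So the difference equation at $u=\zeta_i$ says $A_i(\zeta)=A_{-i}(\zeta)$.

Suppose the $T_j$ are self-adjoint. On the unit torus $\check R_j$ and $K$ are unitary, so $R_k^{-1}\theta_kR_k$ is self-adjoint. Also $\overline{A_k}=A_{-k}$ there, so $A_k(\zeta)$ is real. The second terms in (2) for $k$ and $-k$ are adjoint to each other. Hence $H(\zeta)$ is self-adjoint. It is nonnegative because all $\varepsilon_j>0$. ∎

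## 6. The commuting hierarchy

Choose square roots of the $t_j$, with a common choice for $t$ and with $t_0^{1/2}t_N^{1/2}=\sqrt{abcd}$. Put $\tilde T_j=t_j^{-1/2}\hat T_j$ for $0\le j\le N$, and
$$Y_i=\tilde T_i\cdots\tilde T_{N-1}\tilde T_N\tilde T_{N-1}\cdots\tilde T_1\,\tilde T_0\,\tilde T_1^{-1}\cdots\tilde T_{i-1}^{-1}.$$
We use two standard facts from the work of Lusztig, Noumi and Sahi. They can be found in [19, §§3–4, especially Proposition 4.5]. They are stated there for generic parameters and extend by continuity.

* **(Y1)** The $Y_i$ commute. If $G$ is $W$-invariant, then $G(Y)$ commutes with $\hat T_1,\dots,\hat T_N$.
* **(Y2)** The $Y_i$ preserve $\mathcal P_{\le\lambda}$ and are simultaneously triangular on $\mathcal P_{\le\lambda}/\mathcal P_{<\lambda}$. Their joint diagonal entries there lie in the $W$-orbit of $q^\lambda y=(q^{\lambda_i}y_i)_i$. These entries are distinct for generic parameters. They fill the orbit if $\lambda_1>\dots>\lambda_N>0$.

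It follows, first generically and then by continuity, that an invariant $G(Y)$ acts on $\mathcal P_{\le\lambda}/\mathcal P_{<\lambda}$ as the scalar $G(q^\lambda y)$.

Put $L_G=\partial_hG(Y)|_{h=0}$. By the Leibniz rule, $L_G$ is a finite sum of terms $\phi(z)\,w$ and $\phi(z)\,\theta_i\,w$, where $w\in W$ and $\phi$ is rational with no pole at a regular point. On $M$ we replace each $\Psi(wz)$ by $\rho_w(z)\Psi(z)$ and obtain
$$L_G=\sum_iZ_i^G(z)\,\theta_i+H_G(z),\tag{10}$$
with coefficients in $\mathcal H$. This defines $H_G$.

The action of these coefficients on $V$ is determined by the action of $L_G$ on $M$. This follows from Lemma 7 and the fact that $\mathsf p_1,\dots,\mathsf p_N$ are local coordinates at regular points.

**Proof of Theorem 3.**

*Step 1: the $L_G$ commute.* At $q=1$ the $Y_i$ are linear over the field $\mathbb C(z)^W$, over which $\mathbb C(z)$ has dimension $|W|$. By (Y2), every point of the orbit $Wy$ is a joint eigenvalue. For generic $t,a,b,c,d$ this orbit has $|W|$ points. The $Y_i$ are then simultaneously diagonalizable on $\mathbb C(z)$ with exactly these eigenvalues. Hence
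$$G(Y)\big|_{q=1}=G(y),$$
and by continuity this holds for all parameters. The coefficient of $h^2$ in $[G(Y),G'(Y)]=0$ now gives $[L_G,L_{G'}]=0$.

By (Y1), $L_G$ preserves $M$. By Lemma 8 and (Y2), it preserves $M_{\le\lambda}$ and acts on $M_{\le\lambda}/M_{<\lambda}$ as the scalar
$$E_G(\lambda)=\sum_i\lambda_i\,(\theta_iG)(y).$$

*Step 2: $L$ belongs to the family.* Write $\hat T_j'=t_j\hat T_j^{-1}=\hat T_j+1-t_j$. Then
$$y_1Y_i=\alpha_{-i}(\hat T)\,\hat T_0\,\hat T_1'\cdots\hat T_{i-1}',\qquad y_1Y_i^{-1}=\alpha_i(\hat T)\,\hat T_0'\,\hat T_1'\cdots\hat T_N'\cdots\hat T_i'.$$
On $M$, a word in $\hat T_1',\dots,\hat T_N'$ acts as the reversed word in $\bar T_1,\dots,\bar T_N$. Both $\hat T_0$ and $\hat T_0'$ have derivative $\delta$. Thus for $G(Y)=-y_1\sum_i(Y_i+Y_i^{-1})$ we get $L_G=-\mathcal N\delta=L$ on $M$, and so $H_G=H$.

*Step 3: $Z_i^G(\zeta)=0$.* This is an identity in $\mathcal H$, so we may take $V$ to be the regular module.

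First suppose the $\varepsilon_j$ are linearly independent over $\mathbb Q$. Then the $E(\lambda)$ are distinct. So $M$ is the direct sum of eigenspaces $M_\lambda$ of $L$, each mapping isomorphically onto $M_{\le\lambda}/M_{<\lambda}$. By Step 1, $L_G$ is a scalar on each $M_\lambda$.

The kernel of evaluation at $\zeta$ is $L$-stable by (8). It is therefore the sum of its intersections with the $M_\lambda$, and so it is $L_G$-stable. Applying this to $(\mathsf p_j-\mathsf p_j(\zeta))\Psi$ gives
$$\sum_i(\theta_i\mathsf p_j)(\zeta)\,Z_i^G(\zeta)\,\Psi(\zeta)=0\qquad\text{for all }j\text{ and all }\Psi\in M.$$
The matrix $(\theta_i\mathsf p_j)(\zeta)$ is invertible, so $Z_i^G(\zeta)=0$ by Lemma 7.

Such parameters are dense, and $Z_i^G$ is continuous in the parameters and in the regular point. It remains to show that $\zeta$ deforms continuously with the parameters. Apply Lemma 10 to the module $T_j=t_j$, for which $M=\mathcal P^W$ and $H=0$. The only partitions below $\omega_j$ are $0,\omega_1,\dots,\omega_{j-1}$. Hence
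$$\sum_i(A_{-i}-A_i)\,\theta_i\mathsf p_j=\varepsilon_j\mathsf p_j+\sum_{0\le i<j}c_{ji}\,\mathsf p_i,$$
with $\mathsf p_0=1$ and with $c_{ji}$ continuous in the parameters. In the local coordinates $\mathsf p_j$, the equilibrium equations are thus a triangular linear system with nonzero diagonal. Its solution varies continuously, as required.

*Step 4.* By (10) and Step 3, $(L_G\Psi)(\zeta)=H_G(\zeta)\Psi(\zeta)$. So the $H_G(\zeta)$ commute and act on $F_{\le\lambda}/F_{<\lambda}$ as $E_G(\lambda)$. The dimensions of these quotients were found in Section 5. ∎

## 7. The isotropic limits

Put $t=e^{-\eta}$, $a=1$ and $b=-1$, and let $\eta\downarrow0$. Then (S) holds, $g=1$ and $K=T_N$.

Every representation $V$ of $W$ deforms analytically to an $\mathcal H$-module near $\eta=0$, for instance by Hoefsmit's seminormal matrices [22, §10.1]. The dimension of $V_D$ is the trace of an idempotent that varies continuously, so $n_V(D)$ stays constant.

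In both limits below, $A_k$ and $C_k$ tend to $1$, each $\check R_j$ tends to $P_{j,j+1}$, and $R_i^{-1}R_{-i}$ tends to $S_i$. The coefficient in (3), divided by $\eta$, tends to $-u/(1-u)^2$. For each ordered pair $i\ne j$, the products $R_i$ and $R_{-i}$ together contain:

* one factor with argument $(z_i/z_j)^{\pm1}$, for which $X^{-1}eX$ in (3) tends to $1-P_{ij}$;
* one factor with argument $z_iz_j$, for which it tends to $1-S_iS_jP_{ij}$.

Finally, $\gamma(u)+\gamma(1/u)=1-cd$, so $\dot\gamma(u)=\dot\gamma(1/u)$. Along the equilibria $\zeta=\zeta(\eta)$ constructed below, (2) therefore gives
$$-\lim\frac{H(\zeta)}\eta=\lim\Bigg\{\sum_{i\ne j}\Big[\frac{\zeta_i\zeta_j\,(1-P_{ij})}{(\zeta_i-\zeta_j)^2}+\frac{\zeta_i\zeta_j\,(1-S_iS_jP_{ij})}{(1-\zeta_i\zeta_j)^2}\Big]+\sum_i\frac{\dot\gamma(\zeta_i)}{\eta}(1-S_i)\Bigg\}.\tag{11}$$

**Proof of Theorem 4.** Choose $c+d=-\tfrac12$ and $cd=-e^{\beta\eta}$. Then
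$$\gamma(u)=1+\frac{u/2+(1-e^{\beta\eta})u^2}{1-u^2},\qquad abcd=t^{-\beta}.$$

*The sites.* Put $z_i=\eta X_i$. The function $(A_{-i}-A_i)/\eta$ is analytic near $\eta=0$, $X=x$. At $\eta=0$ it equals
$$\beta-2(N-1)-X_i+\sum_{j\ne i}\frac{2X_i}{X_i-X_j}.$$
This vanishes at $X=x$ by the Laguerre differential equation. The Jacobian there, in the variables $\log X_i$, is symmetric with quadratic form
$$-\sum_ix_iv_i^2-\sum_{i<j}\frac{2x_ix_j}{(x_i-x_j)^2}(v_i-v_j)^2,$$
which is negative definite. The implicit function theorem gives solutions $\zeta_i=\eta x_i+O(\eta^2)$. They are regular for small $\eta>0$.

*The Hamiltonian.* We have $\zeta_i\zeta_j\to0$ and $\dot\gamma(\zeta_i)/\eta\to x_i/2$. So (11) equals $Q_1$. Also $-\varepsilon_j/\eta\to\mathcal F(j)>0$. Theorem 1 now gives the spectrum of $Q_1$, and Theorem 3 applies for small $\eta>0$.

*The charges.* Take the positive square roots of the $t_j$, and put
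$$G_r(Y)=\sum_iY_i^{-r}(Y_i-1)^{2r},\qquad Q_r=\lim_{\eta\to0}\frac1{2r}\Big(\frac2\eta\Big)^{2r-1}H_{G_r}(\zeta).$$
For $r=1$ this agrees with the operator just found, because $H_{G_1}=-H/y_1$ and $y_1\to1$. We must show that the limit exists for all $r$.

Let $\mathcal O$ be the algebra generated, over analytic functions of $\eta$, by the functions $(f(z_kz_l)-1)/\eta$ and $(\gamma(z_k)-1)/\eta$ and all their $\theta$-derivatives. It is stable under $W$ and the $\theta_i$. The formulas for $f$ and $\gamma$ show that each of its elements has a finite limit along $\zeta(\eta)$. Below, $O(\eta^n)$ means $\eta^n$ times an operator with coefficients in $\mathcal O$.

At $q=1$ we have $\tilde T_j^{\pm1}=s_j+\eta(\phi+\phi's_j)$ with $\phi,\phi'\in\mathcal O$. The word defining $Y_i$ then represents the identity of $W$, and deleting one letter from it gives a reflection. Hence, at $h=0$,
$$Y_i=1+\eta\,d_i+O(\eta^2),\qquad \partial_hY_i=\theta_i+O(\eta),$$
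where $d_i$ is an $\mathcal O$-linear combination of $1$ and reflections. It follows that
$$L_{G_r}=\eta^{2r-1}\sum_i\sum_{n=0}^{2r-1}d_i^{\,n}\,\theta_i\,d_i^{\,2r-1-n}+O(\eta^{2r}).$$
Along $\zeta(\eta)$ we have $\rho_w\to w$ and $\theta_i\rho_w\to0$. So $Q_r$ exists, and it is a linear combination of products of at most $2r-1$ reflections.

Commutativity passes to the limit. So does the joint spectrum, by applying continuity of characteristic polynomials to linear combinations of the charges. Since $y_i=e^{\eta(\beta-2N+2i)/2}$,
$$\frac1{2r}\Big(\frac2\eta\Big)^{2r-1}(\theta_iG_r)(y)\longrightarrow(\beta-2N+2i)^{2r-1}.$$
This gives the stated eigenvalues.

With $\lambda=\sum_{j\in D}\omega_j$, these eigenvalues are $\sum_i\lambda_i(\beta-2N+2i)^{2r-1}$. The numbers $\beta-2N+2i$ are positive and distinct. By the Vandermonde determinant, the values for $r=1,\dots,N$ determine $\lambda$, and hence $D$. ∎

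**Proof of Theorem 5.** Since $\beta>0>\beta'$, the Hessian of $U$ is negative definite. The function $U$ tends to $-\infty$ at the walls of the chamber. It also does so at infinity, because
$$U\le\text{const}+\sum_i(\beta+\beta'+2N-2i)\,\xi_i.$$
So it has a unique maximum, which is nondegenerate.

Choose $c=t^\beta$ and $d=-t^{\beta'}$, and put $z_i=e^{2\xi_i}$. Then
$$f(u)=1+\frac{\eta u}{1-u}+O(\eta^2),\qquad \gamma(u)=1+\eta\Big(\frac{\beta u}{1-u}-\frac{\beta'u}{1+u}\Big)+O(\eta^2).$$
Thus $(A_{-i}-A_i)/\eta$ is analytic at $\eta=0$, with value $\partial U/\partial\xi_i$. By the implicit function theorem, the maximum of $U$ deforms to an equilibrium for small $\eta>0$.

For $u=e^{2\xi}$ we have $u/(1-u)^2=1/(4\sinh^2\xi)$ and $u/(1+u)^2=1/(4\cosh^2\xi)$. So (11) equals $H_{BC}/4$. Finally, $abcd=t^{\beta+\beta'}$ gives
$$-\varepsilon_j/\eta\longrightarrow j(j+1-2N-\beta-\beta').$$
Theorem 1 completes the proof. ∎

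## References

1. J. C. Barba, F. Finkel, A. González-López, M. A. Rodríguez, *Inozemtsev's hyperbolic spin model and its related spin chain*, arXiv:1005.0487.
2. H. Frahm, V. I. Inozemtsev, *New family of solvable 1D Heisenberg models*, arXiv:cond-mat/9405038.
3. A. Enciso, F. Finkel, A. González-López, *Thermodynamics of spin chains of Haldane–Shastry type and one-dimensional vertex models*, arXiv:1204.3805.
4. A. Enciso, F. Finkel, A. González-López, M. A. Rodríguez, *Haldane–Shastry spin chains of $BC_N$ type*, arXiv:hep-th/0406054.
5. B. Basu-Mallick, F. Finkel, A. González-López, *Integrable open spin chains related to infinite matrix product states*, arXiv:1511.08613.
6. J. Carrasco, F. Finkel, A. González-López, M. A. Rodríguez, *The open supersymmetric Haldane–Shastry spin chain and its associated motifs*, arXiv:2010.08307.
7. F. Finkel, D. Gómez-Ullate, A. González-López, M. A. Rodríguez, R. Zhdanov, *On the Sutherland spin model of $B_N$ type and its associated spin chain*, arXiv:hep-th/0202080.
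8. D. Uglov, *The trigonometric counterpart of the Haldane–Shastry model*, arXiv:hep-th/9508145.
9. J. Lamers, V. Pasquier, D. Serban, *Spin-Ruijsenaars, q-deformed Haldane–Shastry and Macdonald polynomials*, arXiv:2004.13210.
10. O. Chalykh, *Integrability of the Inozemtsev spin chain*, arXiv:2407.03276.
11. M. Matushko, A. Zotov, *Elliptic generalization of integrable q-deformed anisotropic Haldane–Shastry long-range spin chain*, arXiv:2202.01177.
12. R. Klabbers, J. Lamers, *Modular families of elliptic long-range spin chains from freezing*, arXiv:2507.13104.
13. M. Matushko, A. Mostovskii, A. Zotov, *Matrix representations of $BC_n$ associative Yang–Baxter equations and related long-range spin chains*, arXiv:2610.33913.
14. D. Bernard, M. Gaudin, F. D. M. Haldane, V. Pasquier, *Yang–Baxter equation in long-range interacting systems*, J. Phys. A 26 (1993) 5219.
15. L. Solomon, *A decomposition of the group algebra of a finite Coxeter group*, J. Algebra 9 (1968) 220.
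16. A. M. Garsia, D. Stanton, *Group actions on Stanley–Reisner rings and invariants of permutation groups*, Adv. Math. 51 (1984) 107.
17. R. Dipper, G. James, *Representations of Hecke algebras of type $B_n$*, J. Algebra 146 (1992) 454.
18. J. V. Stokman, B. Vlaar, *Koornwinder polynomials and the XXZ spin chain*, J. Approx. Theory 197 (2015) 69.
19. J. V. Stokman, *Koornwinder polynomials and affine Hecke algebras*, arXiv:math/0002090.
20. R. Koekoek, P. A. Lesky, R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer, 2010.
21. J. F. van Diejen, *On the equilibrium configuration of the BC-type Ruijsenaars–Schneider system*, J. Nonlinear Math. Phys. 12, suppl. 1 (2005) 689.
22. M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.
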